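# Almost every Larger than Life rule is universal, and RealLife has gliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larger than Life (LtL) is a four-parameter family of long-range versions of Conway's Life, and RealLife is its continuum limit. We prove that almost every RealLife rule is Turing universal on a periodic background, and that the proportion of LtL rules of range $n$ with this property tends to 1. An open set of rules, accumulating at the thresholds of Life itself, simulates every two-dimensional cellular automaton. RealLife has gliders for an open set of thresholds, and there are gliders in all large ranges whose subsequential limits are RealLife gliders. These results use the standard square neighbourhood. For one other kernel, RealLife contains an exact copy of Life in empty space, and hence bounded universal computers and self-replicators. This answers questions of Pivato and Evans.

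## 1. Introduction

### 1.1 The rules

For a positive integer $n$, let $X_n=n^{-1}\mathbb Z^2$, with the measure $\mu_n$ giving each point mass $n^{-2}$. Let $X_\infty=\mathbb R^2$, with Lebesgue measure $\mu_\infty$. Put $K=[-1,1]^2$ and call $x+K$ the *window* at $x$. The *field* of a measurable set $A\subset X_n$ is
$$\alpha_A(x)=\mu_n(A\cap(x+K))/\mu_n(K).$$
Following Pivato [P], let
$$\Theta=\{(s_0,b_0,b_1,s_1):0<s_0\le b_0<b_1\le s_1\le1\}.$$
For $\theta\in\Theta$, define
$$\Phi_{n,\theta}(A)=\{b_0\le\alpha_A\le b_1\}\ \cup\ \big(A\cap\{s_0\le\alpha_A\le s_1\}\big).$$
For finite $n$ this is an LtL rule of range $n$. For $n=\infty$ it is RealLife with the square kernel $\kappa=\frac14\mathbf 1_K$. Pivato also allows $\alpha_A=\kappa*\mathbf 1_A$ for any bounded, compactly supported probability density $\kappa$. We use that freedom only in Theorem 4.

A *still life* is a fixed point. A *bug*, or glider, is a bounded set $A$ of positive measure with $\Phi^p(A)=A+p\mathbf v$, up to null sets, for some period $p\ge1$ and velocity $\mathbf v\ne0$.

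### 1.2 What was known

Life has universal computers and self-replicators [BCG, JG], and it simulates every two-dimensional cellular automaton [DR]. Responding to a challenge of Conway, Evans [E3] built the components of a universal computer in one LtL rule of range 5, Bosco's rule. She asked whether such constructions extend to arbitrarily large neighbourhoods. A three-dimensional rule is treated in [IOK]. Evans also found many bugs, proved existence for particular families, and conjectured that bugs converge to Euclidean bugs as the range grows [E1, E2].

Pivato [P] proved that a suitably convergent sequence of LtL bugs, if one exists, has a RealLife bug as its limit. He constructed still lifes and noted that there was no existence theorem for bugs or oscillators in RealLife. He ended by asking whether any RealLife automaton contains universal computers or self-replicators.

To my knowledge these questions have remained open. For the later continuous models SmoothLife and Lenia [R, Ch], the evidence for gliders and logic gates is numerical; see [KYI, L].

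There are related results for other lattice families. Boyer and Theyssier [BT] proved that universality has density one in several families whose rule tables have a growing number of free entries. LtL has only four. Nguyen and Perrot [NP] showed that sandpiles with large scaled neighbourhoods can cross signals. Montealegre and Ríos-Wilson [MR] proved that the nearest-neighbour majority rule is P-complete.

### 1.3 Results

We use universality with a finite input on a periodic background, as for Rule 110 [Co] and sandpiles [Ca]. A rule *runs* a Turing machine if it has the following objects.

- A still life $B$ with periods $(P_1,0)$ and $(0,P_2)$. When $n=\infty$, the periods are rational and $B$ consists of finitely many rational rectangles per period.
- Rational rectangles $I_q,O_q$ for each symbol $q$ of the machine's space-time diagram. To *set* a rectangle means either to fill it or to empty it, the choice being fixed for each rectangle.

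To write an input, start from $B$ and set $I_q+(xP_1,0)$ whenever the finite initial configuration has $q$ at position $x$. We require two properties of the resulting evolution.

- For $t$ up to the halting time, $O_q+(xP_1,tP_2)$ becomes set if and only if the diagram has $q$ at $(x,t)$. It does so within $O(t+1)$ steps and stays set.
- The set of points that ever change is bounded if and only if the machine halts.

A rule is *Turing universal* if it runs a universal machine.

**Theorem 1.** Suppose $\theta\in\Theta$ satisfies
$$\text{(i) } s_0<b_0\qquad\text{or}\qquad\text{(ii) } b_1<s_1<\min\{2b_1,\ (1+b_1)/2\}.$$
For every Turing machine there is $n_0$ such that $\Phi_{n,\theta'}$ runs it for all $n_0\le n\le\infty$ and all $\theta'$ in a neighbourhood of $\theta$ independent of $n$.

Condition (i) holds for almost every $\theta$. Condition (ii) covers Bosco's thresholds $(34,34,45,58)/121$, and the thresholds $(706,706,958,1216)/2601$ of Figure 1 in [P].

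**Corollary.** Almost every RealLife rule is Turing universal. Among the LtL rules of range $n$ with integer thresholds $1\le S_0\le B_0\le B_1\le S_1\le(2n+1)^2$, the proportion that are Turing universal and have a P-complete prediction problem tends to 1.

Here prediction asks for the state of a cell, given a finite pattern and a time in unary.

The background cannot be removed from this statement. If $s_0>1/2$ and $n$ is large, the bounding box of every bounded pattern shrinks by a fixed amount at each step, so the pattern dies.

The gates in Theorem 1 fire once. For some rules we also obtain reusable gates. Let $G$ be a cellular automaton on $\mathbb Z^2$ with state set $Q$ and the $3\times3$ neighbourhood. Say that $\Phi$ *simulates* $G$ if there are a tiling by translates of a rectangular block, a set $\mathcal P$ of allowed block contents, and a surjection $\pi:\mathcal P\to Q^{2\times2}$, such that $\Phi^2$ preserves $\mathcal P^{\mathbb Z^2}$ and $\pi\Phi^2=G\pi$ there.

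**Theorem 2.** Given $G$, numbers $0<b_1<s_1\le1$ and $\Lambda\ge1$, there is $\delta>0$ with the following property. If $\theta=(s_0,b_0,b_1,s_1)\in\Theta$ and
$$b_1-s_0\le\min\{\delta,\ \Lambda(b_1-b_0)\},$$
then $\Phi_{n,\theta'}$ simulates $G$ for all large $n\le\infty$ and all $\theta'$ near $\theta$.

Taking $G$ to be Life and using [DR], these rules simulate every two-dimensional cellular automaton after rescaling space and time. They include $(\frac13-t,\frac13-t,\frac13,\frac49)$ for all small $t>0$. The value $t=0$ gives Life's own thresholds.

The remaining theorems use no background.

**Theorem 3.**

(a) Let $b_1/b_0$ lie in a fixed compact subset of $(1,6/5)$, let $b_0$ be small enough, and let $b_0-s_0$ and $s_1-b_1$ lie in $[0,b_0^4]$. Then $\Phi_{\infty,\theta}$ has a bug of period 1 and velocity $(v,v)$, where $v=4b_0-3b_1+o(b_0)$.

(b) There are a compact set $\Theta_0\subset\Theta$ and, for every large finite $n$, a point $\theta_n\in\Theta_0$ and a bug $A_n$ of $\Phi_{n,\theta_n}$, with the following property. Every subsequence has a further subsequence along which $\theta_n\to\theta$ and $A_n$ converges in $L^1$ to a bug of $\Phi_{\infty,\theta}$.

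In (b), lattice points are identified with squares of side $1/n$.

**Theorem 4.** There are a kernel $\kappa$, thresholds in $\Theta$, a number $\Lambda>0$ and a union $Y$ of twelve unit discs such that the encoding $E(C)=\bigcup_{z\in C}(\Lambda z+Y)$ is injective and
$$\Phi^3(E(C))=E(\mathrm{Life}(C))\qquad\text{for every }C\subset\mathbb Z^2.$$
Hence this RealLife automaton has bounded oscillators, glider guns, universal computers and self-replicators.

I do not prove that bugs exist at Bosco's thresholds in the continuum, or that the square kernel has self-replicators in empty space.

## 2. Programming the field

Where the field lies in $(s_0,b_0)$ or in $(b_1,s_1)$, nothing changes. A finely divided pattern can therefore act as inert hardware. We shape its field so that it is safely inside one of these intervals, except on tiny prescribed plateaus near an endpoint.

Fix irrational $P_1,P_2>3$. In the following data, *periodic* refers to $P_1\mathbb Z\times P_2\mathbb Z$.

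- An open interval $I$, and a periodic measurable density $\rho_0$ with values in a compact subset of $(0,1)$. Its field $\alpha_0=\kappa*\rho_0$ takes values in $\overline I$.
- A periodic, locally finite set of *sites* $z_i$. Near $z_i$, the density $\rho_0$ is constant and $\alpha_0$ equals an endpoint $\beta_i$ of $I$. Put $\sigma_i=1$ for the upper endpoint and $\sigma_i=-1$ for the lower.
- Periodic families of numbers $w_i>0$ and $t_i\in\mathbb R$.

We assume *general position*: if $0<\|z_i-z_j\|_\infty\le2$, then neither coordinate of $z_i-z_j$ is an integer. An arbitrarily small periodic perturbation achieves this.

Say that $i$ *sees* $j$ if $\|z_i-z_j\|_\infty<1$. Let $N_0$ bound the number of sites in a square of side 3. Write $\|E\|=\mu_n(E)/\mu_n(K)$.

**Lemma 5.** Let $C>0$ and $0<\gamma<1$. For every small enough $\varepsilon>0$ and all large enough $n\le\infty$, there are a set $B\subset X_n$ and rectangles $S_i\subset S_i^+$, arranged periodically with slightly altered periods, such that:

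1. The $S_i^+$ are disjoint, and each window meets at most $N_0$ of them. The window at a point of $S_i^+$ contains $S_j^+$ if $i$ sees $j$, and misses it otherwise.
2. Both $\|S_i\|$ and $\|S_i^+\|$ are within $\gamma\varepsilon$ of $w_i\varepsilon$, and $\|B\cap S_i\|$ is within $\gamma\varepsilon$ of $\rho_0(z_i)w_i\varepsilon$.
3. On $S_i^+$ we have $-O(\varepsilon)\le\sigma_i(\alpha_B-\beta_i)\le(-t_i+\gamma)\varepsilon$. On $S_i$ we also have $\sigma_i(\alpha_B-\beta_i)\ge(-t_i-\gamma)\varepsilon$.
4. Outside $\bigcup S_i^+$, the field $\alpha_B$ lies in $I$, at distance more than $C\varepsilon$ from its endpoints.

The periods and rectangles are rational. For $n=\infty$, the set $B$ consists of finitely many rational rectangles per period.

*Proof.* We first construct a density $\rho:\mathbb R^2\to[0,1]$ in place of $\mathbf 1_B$.

*Walls.* Let $S_i,S_i^+$ be the squares centred at $z_i$ with areas $4w_i\varepsilon$ and $(4w_i+\gamma)\varepsilon$, and let $\ell_i<\ell_i^+$ be their half-sides. Choose $\vartheta>0$ with $2\vartheta\le\rho_0\le1-2\vartheta$, and choose $H>C+\max|t_i|+1$.

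The four *walls* of $i$ are
$$z_i+[1-\ell_i^+,1-\ell_i]\times[-y_i,y_i]$$
and its rotations by right angles about $z_i$. Choose $y_i$ so that each wall has area $4H\varepsilon/\vartheta$. Then $y_i=O(\sqrt\varepsilon)$, so the walls shrink to the midpoints of the sides of $z_i+K$. By general position, for small $\varepsilon$ all walls and all $S_j^+$ are disjoint, and property 1 holds.

Let $\omega$ equal $\sigma_i\vartheta$ on the walls of $i$, for each $i$, and zero elsewhere. A window centred in $S_i$ contains all four walls of $i$. A window centred outside $S_i^+$ misses at least one. So these walls contribute to $\sigma_i\,\kappa*\omega$ exactly $4H\varepsilon$ on $S_i$, at most $4H\varepsilon$ everywhere, and at most $3H\varepsilon$ off $S_i^+$.

By general position, the limit points of the other walls are not on $\partial(z_i+K)$. Hence there are disjoint discs $U_i$ about the sites, independent of $\varepsilon$, on which $\alpha_0=\beta_i$ and the other walls contribute a constant $k_i\varepsilon$ to $\kappa*\omega$. The numbers $k_i$ do not depend on $\varepsilon$. Also $|\kappa*\omega|\le C_0\varepsilon$ for a constant $C_0$.

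*Correction.* Take $C_1>C+C_0+4H+\max|t_i|+1$. Choose a continuous function of $\alpha_0$ that equals $-C_1$ when $\alpha_0$ is in the top third of $\overline I$, and $C_1$ when it is in the bottom third. In each $U_i$, add $\sigma_i$ times a nonnegative bump with its maximum at $z_i$. Choose its height so that the resulting continuous periodic function $h$ satisfies
$$\sigma_i(h(z_i)+k_i)+4H=-t_i.$$

Convolution with $\kappa$ multiplies the Fourier mode $(k,l)$ by
$$\operatorname{sinc}(2\pi k/P_1)\operatorname{sinc}(2\pi l/P_2),\qquad \operatorname{sinc}x=\frac{\sin x}{x}.$$
This is never zero, because the periods are irrational. So there is a real trigonometric polynomial $p$ with $\|\kappa*p-h\|_\infty<\gamma/2$. Put
$$\rho=\rho_0+\omega+\varepsilon p.$$
Since $p$ is independent of $\varepsilon$, we have $0\le\rho\le1$ for small $\varepsilon$.

Property 2 for $\rho$ is immediate, and property 3 follows from the continuity of $h$. On $U_i\setminus S_i^+$,
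$$\sigma_i(\kappa*\rho-\beta_i)\le(-H-t_i+\gamma/2)\varepsilon<-(C+\tfrac12)\varepsilon.$$
Together with the choice of $C_1$ and the estimate $\kappa*\rho=\alpha_0+O(\varepsilon)$, this gives property 4. For fixed $\varepsilon$, all the inequalities hold with uniform positive slack.

*From a density to a set.* Fix $\varepsilon$. Transport everything by a diagonal linear map, close to the identity, that makes the periods multiples of $1/n$ (rational if $n=\infty$). This changes the fields at corresponding points by a uniformly small amount.

Divide a period into small congruent rectangles. In each, choose a subset of $X_n$ whose relative measure approximates the mean of the density, and extend periodically to obtain $B$. With a fine division and large $n$, the measure $\mu_n(B\cap R)$ is as close as we like to the integral of the density over $R$, uniformly over axis-parallel rectangles $R$ with sides at most 2. The slack absorbs these errors. Since the field of $\rho$ is Lipschitz, it also lets us make the corners of $S_i,S_i^+$ rational. ∎

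By property 2, filling $S_j$ changes $\|B\cap S_j^+\|$ by $(1-\rho_0(z_j))w_j\varepsilon$, and emptying it changes this by $-\rho_0(z_j)w_j\varepsilon$. In both cases the error is at most $4\gamma\varepsilon$, whatever happens in $S_j^+\setminus S_j$.

From now on we take
$$(4N_0+1)\gamma<\tfrac1{10},\qquad C=N_0(\max w_i+1)+1.\tag{1}$$
Then no modification inside $\bigcup S_i^+$ can bring the field outside $\bigcup S_i^+$ within $\varepsilon$ of the complement of $I$.

## 3. Turing universality

### 3.1 Periodic circuits

A *circuit* is a directed graph with three kinds of nodes:

- sources, with no input and one output;
- wire nodes, with one input and at most two outputs;
- AND and OR gates, with two inputs and at most one output.

Initially some sources have fired, and nothing else has. Any other node fires one step after its condition on its inputs is met. Fired nodes stay fired. Circuits that fire once are a standard tool; see [GM, Ca].

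Use a Turing machine with a one-sided tape. Write a configuration as $\vdash q_1\cdots q_k\dashv$, where one $q_x$ carries the head and its state. The right marker moves only when the head needs a new cell. In the next configuration:

- the symbol at an existing interior position is determined by the symbols at that position and its two neighbours;
- the left marker is determined by $\vdash q_1$;
- the right marker and any new cell are determined by $q_k\dashv$.

For each $(x,t)\in\mathbb Z^2$ and each symbol $q$, introduce a variable meaning "$q$ is at $x$ at time $t$". Make it the OR of a source and of the finitely many conjunctions, of the kinds just listed, that imply it. Omit conjunctions containing a halting state. This is a $\mathbb Z^2$-periodic circuit with finitely many nodes per period.

Fire the sources of an initial configuration in row 0. By induction, exactly the correct variables in row $t$ fire, within $O(t+1)$ steps, up to the halting time. If the machine halts, a gap opens at the head. It widens in each later row while the markers stay put, so only finitely many nodes fire. If the machine does not halt, infinitely many fire.

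### 3.2 Layout

Say that two points of $\mathbb Z^2$ *see* each other if their first coordinates differ by at most 1 and their second coordinates by at most 2.

**Lemma 6.** After subdividing its edges by wire nodes, a periodic circuit can be placed in $\mathbb Z^2$, with periods $(2N,0)$ and $(0,4N)$ for an arbitrarily large $N$. Its nodes can be given periodic weights $m_i>0$ and triggers $t_i$ so that:

1. Every node sees its inputs, and they lie in columns adjacent to its own.
2. In any reachable state, let $i$ be unfired. Let $m$ be the total weight of its fired inputs, and $m'$ that of the other fired nodes it sees. If $i$ is due to fire, then $m-m'\ge t_i+\frac3{10}$. Otherwise $m+m'\le t_i-\frac3{10}$.

*Proof.* Put $\mathbf u=(1,2)$ and $\mathbf w=(-1,2)$. Distinct points of $\mathbb Z\mathbf u+\mathbb Z\mathbf w$ see each other exactly when they differ by $\pm\mathbf u$ or $\pm\mathbf w$. So this lattice is a square grid graph.

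Draw the circuit periodically in the plane, with only transversal double crossings. Rotate the drawing locally at each crossing so that one strand runs in direction $\mathbf u$ and the other in direction $\mathbf w$. Degrees are at most 3, so after approximating by staircase paths and magnifying, the drawing lies in the grid. We may assume that crossings, bends and original nodes are far apart, and that there are no unintended grid adjacencies. Every other grid point on an edge becomes a wire node.

Consider a crossing, translated to the origin. Keep the strand $(k,2k)$, and name three of its nodes:
$$a^-=(-1,-2),\qquad a=(0,0),\qquad a^+=(1,2).$$
Reroute the other strand between $(3,-6)$ and $(-2,4)$ as follows:
$$(3,-6),\ (4,-4),\ (3,-2),\ p^-=(2,-2),\ p=(1,-1),\ q=(0,1),\ (-1,3),\ (-2,4).$$
Property 1 holds. By inspection, the only nonconsecutive nodes that see each other are the pairs $\{p,a\}$, $\{q,a\}$ and $\{q,a^+\}$.

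Give weight 1000 to $a^-$, weight 100 to $p^-$ and $p$, and weight 1 to $q$ and to all gates. Give all other nodes weight 10. The trigger of a wire node is half the weight of its input. AND gates have trigger 15, and OR gates and sources have trigger 5.

A wire node never fires before its input. Hence $m'=0$ for an unfired node, except in these cases:

| Node | Weight of its input | Bound on $m'$ |
|---|---|---|
| input to a gate | 10 | 1 |
| $a$ | 1000 | 101 |
| $a^+$ | 10 | 1 |
| $p$ | 100 | 10 |
| $q$ | 100 | 20 |

In each case $m'$ is at most one fifth of the input weight. All weights are at least 1, so property 2 follows. ∎

### 3.3 Proof of Theorem 1

Choose irrational numbers $d$ close to $2/3$ and $d'\in(1/3,1/2)$. Put the node $(k,l)$ at $(kd,ld')$ and perturb into general position. The two meanings of "sees" now agree.

*Background in case (i).* Take $I=(s_0,b_0)$ and $\rho_0\equiv b_0$. Every site has $\beta_i=b_0$, and is set by filling.

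*Background in case (ii).* Take $I=(b_1,s_1)$ and put $\bar\rho=(b_1+s_1)/2$. The upper bound in (ii) is equivalent to
$$(s_1-b_1)/2<\tfrac13\min\{\bar\rho,1-\bar\rho\}.$$
So there are $0<r<1/3$ and $0<\lambda<\min\{\bar\rho,1-\bar\rho\}$ with $\lambda r=(s_1-b_1)/2$. Take $d$ so close to $2/3$ that $2r<d$ and $d+r<1<2d-r$.

Let $\psi(x)=(-1)^k$ when $|x-kd|<r$ for an integer $k$, and $\psi(x)=0$ otherwise. Put $\rho_0(x,y)=\bar\rho+\lambda\psi(x)$. Then
$$\alpha_0(x,y)=\bar\rho+\frac\lambda2\int_{x-1}^{x+1}\psi.$$
A primitive of $\psi$ has oscillation $2r$, so $\alpha_0\in\overline I$. Near $x=kd$ the window contains exactly three stripes, so $\alpha_0=\bar\rho-(-1)^k\lambda r$.

Thus sites in even columns have $\beta_i=b_1$, and we set them by filling. Sites in odd columns have $\beta_i=s_1$, and we set them by emptying.

*The dynamics.* Put $w_i=m_i/(1-\rho_0(z_i))$ at filling sites and $w_i=m_i/\rho_0(z_i)$ at emptying sites. Apply Lemma 5 with the triggers $t_i$ and the constants (1).

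We claim that at every time the pattern agrees with $B$ outside the $S_j^+$ of the fired nodes $j$, and that $S_j$ is set for every fired $j$. This holds initially. Suppose it holds at some time, and let $\alpha$ be the field.

Nothing changes outside $\bigcup S_i^+$, by (1).

On a set rectangle $S_j$ the field is $\beta_j+O(\varepsilon)$. At a filling site $\beta_j\in(s_0,s_1)$, so $S_j$ stays full. At an emptying site $\beta_j>b_1$, so it stays empty.

Now let $i$ be unfired. Up to the stated errors, each fired node $j$ seen by $i$ changes $\sigma_i\alpha$ on $S_i^+$ by $\pm m_j\varepsilon$. The sign is positive when $j$ is an input of $i$. This is clear in case (i). In case (ii) it holds because a filling site has $\sigma_i=-1$ and emptying inputs, while an emptying site has $\sigma_i=1$ and filling inputs. The total error is less than $\varepsilon/10$, so Lemmas 5 and 6 give two cases.

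- If $i$ is not due to fire, then $\sigma_i(\alpha-\beta_i)\le-\varepsilon/5$ on $S_i^+$. The field there lies in $I$, and nothing changes.
- If $i$ is due to fire, then $\sigma_i(\alpha-\beta_i)\ge\varepsilon/5$ on $S_i$. At a filling site the field there lies in $(b_0,b_1)$, and at an emptying site it exceeds $s_1$. So $S_i$ becomes set.

This proves the claim. With no source fired, it shows that $B$ is a still life. By property 2 of Lemma 5, an unfired $S_i$ is neither full nor empty when $\gamma$ is small. Take for $I_q,O_q$ the rectangles of the sources and variables of §3.1. Finally, every comparison above survives a change of the thresholds by less than $\varepsilon/10$. ∎

*Proof of the Corollary.* The normalized integer thresholds equidistribute in the simplex $\overline\Theta$, whose interior satisfies (i). On a compact subset of the interior, Theorem 1 gives a single $n_0$. Such subsets have almost full measure.

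Apply this to a universal machine, and to a polynomial-time machine for a P-complete language that ends by idling with its answer in the first cell. For a fixed rule, the relevant finite portion of the periodic background and the input can be written in logarithmic space. So prediction is P-hard. It is in P by direct simulation. ∎

## 4. Proof of Theorem 2

Take $I=(b_1,s_1)$ and $\rho_0\equiv b_1$, so that $\sigma_i=-1$ at every site. Choose an irrational $d\in(1/2,1)$. Put a tight *cluster* of sites, in general position, near each point $(kd,ld)$ with $k\equiv l\pmod2$. A site sees exactly its own cluster and the four diagonally adjacent clusters.

Even clusters represent the cells of $G$ and hold a value in $Q$. Odd clusters hold a value in $Q^{2\times2}$. One step of $G$ consists of two table lookups. First, each odd cluster records the values of its four neighbours. Then each even cluster reads its $3\times3$ neighbourhood from its four neighbours and applies $G$. Define the second table arbitrarily on inconsistent inputs.

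Label the values by integers in $[0,R)$, where $R=|Q|^4$. Give the cluster $(k,l)$ the class
$$(\lfloor k/2\rfloor\bmod2)+2(\lfloor l/2\rfloor\bmod2).$$
The four neighbours of a cluster have classes $0,1,2,3$ in some order.

Fix an integer $W\ge\max\{R^4,\Lambda\}$. A cluster of class $c$ has one site $i$ for each possible tuple $(q_0,\dots,q_3)$ of values of its neighbours, indexed by class. If its table gives the output $q$, put
$$w_i=W+qR^c<2W,\qquad N_i=4W+\sum_{k=0}^3q_kR^k,\qquad t_i=b_1\sum_{j\text{ seen by }i}w_j-N_i-\tfrac14.$$
Apply Lemma 5 with periods $4d,4d$ (taking $d>3/4$) and with $\varepsilon=2(b_1-b_0)$. This is allowed if $\delta$ is small.

Suppose a pattern agrees with $B$ outside $\bigcup S_j^+$, and every $S_j$ is full or empty. Let $N$ be the sum of $w_j$ over the full sites seen by $i$. On $S_i$ the field is within $\varepsilon/10$ of
$$b_1+(N-N_i-\tfrac14)\varepsilon.$$
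Since $b_0=b_1-\varepsilon/2$ and $s_0\ge b_1-W\varepsilon$, we conclude:

- if $N=N_i$, then $S_i$ becomes full;
- if $N\ne N_i$ and $S_i$ is empty, then it stays empty;
- if $N<2W$, then $S_i$ becomes empty.

Nothing changes outside $\bigcup S_j^+$.

Suppose each cluster of one parity has exactly one full site, and all other sites are empty. The clusters of that parity have $N<2W$, so they empty. In each cluster of the other parity, uniqueness of base-$R$ expansions shows that exactly the site for the correct tuple fills. Thus each step performs one lookup.

For blocks, take period rectangles whose boundaries avoid the $S_i^+$. Each contains four even clusters. Let $\mathcal P$ consist of the contents that agree with $B$ off the $S_i^+$, have one full site in each even cluster, and have all other sites empty. Let $\pi$ read the outputs of the four full sites. If some state of $G$ is never an output, add to each even cluster a site representing it, with $N_i=8W$; such a site never fills, and $\pi$ is then onto. We obtain $\pi\Phi^2=G\pi$. All comparisons survive a change of the thresholds by less than $\varepsilon/10$. ∎

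## 5. Bugs in RealLife: proof of Theorem 3(a)

The bug is a thin square frame of side about 1. Its left and bottom walls have thickness about $a$, and its right and top walls have thickness about $c>2a$. It moves towards the thick walls. A fixed point theorem will select the corners and the exact dimensions.

In this section fields are unnormalized areas, so the thresholds are multiplied by 4. Put
$$\varepsilon=b_0,\quad a_*=4(b_1-b_0),\quad c_*=4b_0-2b_1,\quad h_0=4(b_0-s_0),\quad h_1=4(s_1-b_1).$$
By hypothesis, $a_*$ and $c_*-2a_*$ are bounded above and below by positive multiples of $\varepsilon$, and $h_0,h_1\le4\varepsilon^4$. The parameters $(a,c,\eta)$ range over the box
$$\Pi:\qquad |a-a_*|\le\varepsilon^{5/4},\quad|c-c_*|\le\varepsilon^{5/4},\quad\varepsilon^{5/2}\le\eta\le\varepsilon^{3/2}.$$
Put $\delta=\varepsilon^3$, $e=2\varepsilon^{3/2}$, and
$$L=1-\tfrac{a+c}2,\qquad v=\tfrac{c-a}2,\qquad\mathbf v=(v,v),$$
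$$\Omega=[-a-\delta,L+c+\delta]^2,\qquad J=[\delta,L-\delta],\qquad W=[-a,-e]\cup[L+e,L+c].$$

Call a measurable $\rho:\mathbb R^2\to[0,1]$ *admissible* if it is symmetric in $x$ and $y$, vanishes off $\Omega$ and on $[0,L]^2$, and equals 1 on the walls $(W\times J)\cup(J\times W)$.

### 5.1 The deficit

Let $\rho$ be admissible, with total mass $M$. The window at $(x,y)+\mathbf v$ is
$$[x-L-a,\ x+L+c]\times[y-L-a,\ y+L+c].$$
Let $u(x,y)$ be the mass outside this window, so that the field at $(x,y)+\mathbf v$ is $M-u(x,y)$. Let $g(x)$ be the mass outside the corresponding vertical strip.

The function $g$ vanishes on $J$, is at most $2\delta$ on $[0,L]$, and is nondecreasing as $x$ moves away from $J$. Also
$$\max\{g(x),g(y)\}\le u(x,y)\le g(x)+g(y).$$
Define $\tau=\max\{g(-a),g(L+c)\}$. Here $g(-a)$ is the mass to the right of $L+c-a$, and $g(L+c)$ is the mass to the left of $c-a$. Comparing $\rho$ with the walls and with $\Omega\setminus[0,L]^2$ gives
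$$aL-O(\varepsilon^3)\le g(-a)\le aL+a(a+c)+O(\varepsilon^3),\tag{2}$$
$$\tau=a+O(\varepsilon^2),\qquad M=2(a+c)+O(\varepsilon^{3/2}).\tag{3}$$

**Lemma 7.** The level sets of $u$ in $\Omega$ at $\eta-h_1$, $\eta$, $\tau$ and $\tau+h_0$ are null.

*Proof.* For $x\in(-a-\delta,0)$ or $x\in(L,L+a-e)$, a vertical side of the window cuts a vertical wall. For $x\in(L+a+\delta,L+c+\delta)$, it cuts at least one horizontal wall. On these intervals $u$ is strictly monotone in $x$.

By symmetry and Fubini's theorem, it remains to consider points with both coordinates in $[0,L]\cup Z$, where $Z=[L+a-e,L+a+\delta]$. None of the four levels occurs there.

- If both coordinates are in $[0,L]$, then $u\le4\delta<\eta-h_1$.
- If both are in $Z$, then $u\ge2(a-e)(L-2\delta)>\tau+h_0$.
- If one is in each, then $\eta<(a-e)(L-2\delta)\le u\le g(L+a+\delta)+2\delta<\tau$.

The last inequality holds because $g(L+c)-g(L+a+\delta)\ge(c-a-\delta)(a+c-2e)$. ∎

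### 5.2 The fixed point

For $p\in\Omega$, define
$$T\rho(p)=\begin{cases}1&\text{if }u(p)\in[\eta,\tau],\\ \rho(p+\mathbf v)&\text{if }u(p)\in[\eta-h_1,\tau+h_0]\setminus[\eta,\tau],\\ 0&\text{otherwise.}\end{cases}\tag{4}$$
Put $T\rho=0$ off $\Omega$.

The density $T\rho$ is admissible. Indeed, $u\le4\delta<\eta-h_1$ on $[0,L]^2$, and on $W\times J$ we have $\eta\le e(L-2\delta)\le g(x)=u\le\tau$.

Define $F=(F_1,F_2,F_3)$ by
$$F_1=\tau-\eta-a_*,\qquad F_2=\tfrac12(M-\eta)-(\tau-\eta)-c_*,\qquad F_3=g(-a)-g(L+c).$$

Let $\mathcal X$ be the set of symmetric densities $[-1,2]^2\to[0,1]$, with the weak $L^2$ topology. It is convex, compact and metrizable. Given $(\rho,\xi)\in\mathcal X\times\Pi$, make $\rho$ admissible by overwriting it with 0 or 1 where required. Then map the pair to
$$\big(T\rho,\ \text{the point of }\Pi\text{ nearest to }\xi-F\big).$$

This map is continuous. Along a convergent sequence the overwritten densities converge weakly, so $M$, $\tau$ and $F$ converge, and $u$ converges pointwise. By Lemma 7, the indicators of the three regions in (4) converge in $L^2$. Hence $T\rho$ converges weakly. The Schauder–Tychonoff theorem gives a fixed point. Its density is admissible and satisfies $T\rho=\rho$.

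We claim that $F=0$ there. It suffices to show that, when $T\rho=\rho$, each $F_k$ is negative on the lower face of $\Pi$ in the $k$th coordinate and positive on the upper face. The fixed point is then interior to $\Pi$.

By (3), $F_1=a-a_*+O(\varepsilon^{3/2})$ and $F_2=c-c_*+O(\varepsilon^{3/2})$. This settles $k=1,2$.

If $\eta=\varepsilon^{5/2}$, then $\eta\le u\le\tau$ on $[-a,-2\eta]\times J$, so $\rho=1$ there. Therefore
$$g(L+c)\ge(a-2\eta)(L-2\delta)+(c-a-\delta)(a+c-2e).$$
With (2), this gives $F_3\le-(c-2a)(a+c)+O(\varepsilon^{5/2})<0$.

If $\eta=\varepsilon^{3/2}$, then $u\le\eta/2+O(\varepsilon^2)<\eta-h_1$ on $[-\eta/2,0]\times J$, so $\rho=0$ there. Therefore $g(L+c)\le a-\eta/2+O(\varepsilon^2)$, and (2) gives $F_3>0$. This proves the claim.

### 5.3 The fixed point is a bug

The equations $F=0$ say that
$$M-\tau=4b_0,\qquad M-\eta=4b_1,\qquad g(-a)=g(L+c)=\tau.$$

Formula (4) now gives 0 off $\Omega$ without any truncation. If a coordinate of $p$ is below $-a-\delta$, then $u(p)\ge\tau+\delta(L-2\delta)>\tau+h_0$. If a coordinate exceeds $L+c+\delta$, then $u(p)>\tau$ and $\rho(p+\mathbf v)=0$.

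By (4), the bounded set $\{0<\rho<1\}$ is contained, up to a null set, in its translate by $-\mathbf v$. Iterating shows that it is null. Thus $\rho=\mathbf 1_A$ for a set $A$ of positive measure, and (4) says exactly that $\Phi_{\infty,\theta}(A)=A+\mathbf v$. Finally,
$$v=\tfrac12(c_*-a_*)+O(\varepsilon^{5/4})=4b_0-3b_1+o(b_0).\qquad∎$$

## 6. Bugs in every large range: proof of Theorem 3(b)

On the lattice we use the same shape. We choose its dimensions so that the lattice pins the straight edges, and then confine the corners to a finite invariant set.

Work on $\mathbb Z^2$, with window $[-n,n]^2$, and count cells. Fix a small absolute constant $\lambda$, then $\varepsilon$ much smaller than $\lambda$, and let $n$ be large. Implied constants are absolute unless marked otherwise. Put
$$a=\lfloor\lambda\varepsilon n\rfloor,\qquad e=\lfloor4\varepsilon^2n\rfloor.$$
We will choose integers $c\in[\varepsilon n,3\varepsilon n]$ with $c\equiv a\pmod 2$, and $f\in[0,2e]$. Put
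$$L=n+1-\tfrac{a+c}2,\qquad v=\tfrac{c-a}2,\qquad J=\{1,\dots,L\}.$$

For $s\ge1$, the coordinate $L+s$ has *depth* $s$, and $1-s$ has depth $-s$. Coordinates in $J$ have depth 0. Let $D$ be the set of coordinates with nonzero depth in $[-a,c]$, and $W$ the set with depth in $[-a,-e-1]\cup[f+1,c]$.

For a *corner set* $X\subset D^2$, symmetric in the two coordinates, consider the frame
$$A(X)=(W\times J)\cup(J\times W)\cup X.$$
Let $M$ be its size, and let $u(p)$ count its cells outside the window at $p+(v,v)$.

A first coordinate of depth $s>0$ cuts off the first $s$ columns of the bounding box. Depth $-s$ cuts off the last $s$, and depth 0 cuts off none. The same holds for rows. So $u$ is a function $u(s,t)$ of the depths. Put $g(s)=u(s,0)$ and
$$\tau=g(c)+\lfloor c/2\rfloor,\qquad\eta=\tfrac12\big(g(-e)+g(f)+L\big),\qquad\Gamma(X)=\{p\in D^2:\eta\le u(p)\le\tau\}.$$

**Step 1: few corner cells are near a threshold.** Let $N(\Delta)$ count the cells of $D^2$ where $u$ is within $\Delta$ of $\eta$ or $\tau$. We claim that, for an absolute constant $C$,
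$$N(\Delta)\le C(a+\varepsilon\Delta)\qquad(0\le\Delta\le10c^2).\tag{5}$$

We use two bounds on increments.

- As $t$ moves away from 0 within $[-a,a-e]$, each step cuts off a row of a horizontal wall. It raises $u$ by at least $L-c\ge n/2$.
- As $s$ increases within $[a,c]$, each step cuts off a column of the top wall. It raises $u$ by at least $c-f-a\ge c/2$.

Both $\eta+\Delta$ and $\tau+\Delta$ are at most $g(a-e)+O(c^2)$. So a counted cell with $s\ge a-e$ has $\min\{|t|,a-e\}=O(c^2/n)=O(\varepsilon c)$. Since $\varepsilon\ll\lambda$, this forces $|t|=O(\varepsilon c)<a-e$.

For the counted cells with $s>a$, there are thus $O(\varepsilon c)$ values of $t$, each with $O(1+\Delta/c)$ values of $s$. The cells with $t>a$ are symmetric. In the remaining cells both depths lie in $[-a,a]$ and at least one is at most $a-e$, which gives $O(a(1+\Delta/n))$ cells. Since $\varepsilon c\le a\le\varepsilon n$, this proves (5).

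We take $\lambda,\varepsilon\le1/(32C)$.

**Step 2: almost fixed corners.** Replacing $X$ by $X'$ changes each of $u,\eta,\tau$ by at most $|X\triangle X'|$. Hence
$$|\Gamma(X)\triangle\Gamma(X')|\le N(2|X\triangle X'|)\le Ca+\tfrac12|X\triangle X'|.$$
Iterating $\Gamma$ gives, for each $(c,f)$, a set $X_{c,f}$ with
$$|\Gamma(X_{c,f})\triangle X_{c,f}|\le3Ca.\tag{6}$$

Suppose $|c-c'|\le2$ and $|f-f'|\le1$. Compare $X=X_{c,f}$ and $X'=X_{c',f'}$ in depth coordinates. The window cuts off $O(c)$ rows and columns, and the number of wall cells in each changes by $O(1)$. The cuts move by at most two lines across the corner regions. So, at common depths, $u$ changes by at most $|X\triangle X'|+O(c)$. The same bound holds for $\tau$, and $\eta$ changes by at most $|X\triangle X'|+O(n)$. By (5) and (6),
$$|X\triangle X'|\le O(c)+N\big(2|X\triangle X'|+O(n)\big)\le O(c)+\tfrac12|X\triangle X'|.$$
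Thus $|X\triangle X'|=O(c)$.

**Step 3: tuning the edges.** Using $X_{c,f}$, define
$$P(c,f)=g(f)-g(-e),\qquad Q(c,f)=g(c)-g(-a).$$
By Step 2, increasing $c$ by 2 changes $P$ and $Q$ by $O(c)$. Increasing $f$ by 1 changes $P$ by $L+O(c)$ and $Q$ by $O(c)$.

We have $P(c,0)<0<P(c,2e)$. So for each $c$ there is $f(c)$ with $|P(c,f(c))|\le0.6L$. The increment bounds force $|f(c+2)-f(c)|\le1$.

Counting wall cells gives
$$Q=(a-e)L+(c-a)|W|-aL+O(ac)=c^2-eL+O(\lambda c^2).$$
Since $eL$ is close to $4\varepsilon^2n^2$, this is negative at the smallest $c$, and exceeds $L$ at the largest. Along the path $(c,f(c))$ it changes in steps of size $O(c)<L/3$. We can therefore fix $(c,f)$ with
$$|P|\le0.6L,\qquad L/3\le Q\le2L/3.$$

From now on $X=X_{c,f}$, and $M,u,g,\eta,\tau$ refer to this frame. The bound on $P$ gives
$$g(-e),\,g(f)\le\eta-L/5,\qquad g(-e-1),\,g(f+1)\ge\eta+L/5.$$
We also have $g(c+1)=g(c)+|W|\ge g(c)+c$ and $g(-a-1)\ge g(-a)+L$. With the bounds on $Q$, these give
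$$g(-a),\,g(c)\le\tau-\lfloor c/2\rfloor,\qquad g(-a-1),\,g(c+1)\ge\tau+c/2.$$

Recall that $u(s,t)\ge\max\{g(s),g(t)\}$. It follows that, outside $D^2$, the set $\{\eta\le u\le\tau\}$ consists exactly of the walls. Moreover, outside $D^2$ the function $u$ stays at least $\lfloor c/2\rfloor$ away from $\eta$ and $\tau$.

**Step 4: an invariant set.** Take the rule with integer thresholds
$$S_0=B_0=M-\tau,\qquad B_1=S_1=\lfloor M-\eta\rfloor.$$
Put $\Delta=8Ca\le c/4$, and suppose $|X'\triangle X|\le\Delta$. The window counts of $A(X')$ and $A(X)$ differ by at most $\Delta$. By Step 3, the rule maps $A(X')$ to $A(X'')+(v,v)$ for some corner set $X''$. By (5) and (6),
$$|X''\triangle X|\le N(\Delta)+3Ca\le\Delta.$$
So $X'\mapsto X''$ maps a nonempty finite set into itself. Any periodic point gives a bug. Let $A_n$ be this bug, scaled by $1/n$.

**Step 5: the limit.** The numbers $M-\tau$ and $\tau-\eta$ are at least fixed positive multiples of $n^2$. So the normalized thresholds lie in a compact subset of $\Theta$. The areas and speeds of the $A_n$ are bounded below, and the $A_n$ lie in a fixed bounded set.

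Pass to a subsequence along which the thresholds converge, the velocities tend to $\mathbf v\ne0$, and $\mathbf 1_{A_n}$ converges weakly to some $\rho$. The fields then converge uniformly to $\alpha=\kappa*\rho$. So do those of the rescaled frames $A(X)$, which differ from $A_n$ in $O(n)$ cells.

For small $\zeta>0$, only $O_\varepsilon(\zeta n^2+n)$ cells have $u$ within $\zeta n^2$ of $\eta$ or $\tau$. In $D^2$ this is (5). Elsewhere, use the fact that $g$ changes by at least $c/2$ per step at all depths where it is near either level. This confines such cells to $O(1+\zeta n^2/c)$ rows and columns, each of length $O(n)$.

Hence $\{\alpha=b_0\}$ and $\{\alpha=b_1\}$ are null, and the images $\Phi_{n,\theta_n}(A_n)$ converge in $L^1$ to $\{b_0\le\alpha\le b_1\}$. Each image differs in $O(n)$ cells from the translate of $A_n$ by its velocity. So $A_n$ converges in $L^1$ to a set $A$ with $\rho=\mathbf 1_A$ and
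$$A+\mathbf v=\{b_0\le\alpha_A\le b_1\}=\Phi_{\infty,\theta}(A).\qquad∎$$

## 7. Life in empty space: proof of Theorem 4

We build an unnormalized kernel of total mass greater than 2. Dividing the kernel and thresholds by that mass gives the required rule.

Let $\mathbb D$ be the closed unit disc. For small $\delta>0$, put $k=\pi^{-1}\mathbf 1_{(2-\delta)\mathbb D}$ and $\varphi=k*\mathbf 1_{\mathbb D}$. The radial function $\varphi$ equals 1 up to radius $1-\delta$, and then decreases strictly to 0 at radius $3-\delta$. Take
$$s_0=b_0=\varphi(1,0),\qquad b_1=s_1=1+\delta.$$
The rule is then $A\mapsto\{b_0\le\alpha_A\le b_1\}$.

As $\delta\to0$, both thresholds tend to 1, and the limiting $\varphi$ has null level sets at levels in $(0,1)$. So we can fix $\delta$ such that $b_0>11/12$ and, for every $\lambda\in\frac1{12}\mathbb Z\cap[0,3]$,
$$\{b_0\le\lambda\varphi\le b_1\}\ \text{ is }\begin{cases}\varnothing&\text{if }\lambda<1,\\ \mathbb D&\text{if }\lambda=1,\\ \text{a subset of }3\mathbb D\text{ of area}<\pi/2&\text{if }\lambda>1.\end{cases}\tag{7}$$

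A Life cell with state $x$ and $m$ live neighbours is alive at the next step exactly when
$$(x+m)/3=1\qquad\text{or}\qquad(9x+m)/12=1.\tag{8}$$
The two tests are mutually exclusive.

Use five types $X,T_1,T_2,U_1,U_2$, with twelve indices of each type. Choose points $p_i\in\mathbb R^2$ for the sixty indices, so that their first coordinates and 1 are linearly independent over $\mathbb Q$. For every pair $(i,j)$ of the following types, introduce *links* $(i,j,w,\lambda)$:

| Types of $i,j$ | Offset $w$ | Weight $\lambda$ |
|---|---|---|
| $X,T_1$ | each $w\in\{-1,0,1\}^2$ | $1/3$ |
| $X,T_2$ | each $w\in\{-1,0,1\}^2$ | $3/4$ if $w=0$, otherwise $1/12$ |
| $T_r,U_r$ for $r=1,2$ | $0$ | $1$ |
| $U_r,X$ for $r=1,2$ | $0$ | $1$ |

Define
$$\kappa(y)=\sum_{\text{links}}\frac\lambda{12}\,k\big(y-\Lambda(w+p_j-p_i)\big),\qquad Y=\bigcup_{i\text{ of type }X}(\Lambda p_i+\mathbb D).$$
Choose $\Lambda$ so large that distinct points of the form $\Lambda(z+p_l+p_j-p_i)$, with $z\in\mathbb Z^2$, are more than 10 apart. Call the points $\Lambda(z+p_l)$ *nodes*.

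Suppose a pattern consists of pieces of area at most $\pi$, one within distance 3 of each node. The piece at $\Lambda(z+p_l)$ and the link $(i,j,w,\lambda)$ contribute at most $\lambda/12$ to the field. This contribution is supported within distance 5 of
$$\Lambda(z+w+p_l+p_j-p_i).$$

If $l\ne i$, this point is not a node, because also $j\ne i$. By linear independence it determines $i$ and the unordered pair $\{l,j\}$. The link weights for each pair of indices sum to at most 3. So the total field near this point is at most $2\cdot3/12<b_0$, and nothing appears there.

Thus only the terms with $l=i$ matter. They carry the field along the links, from node to node. The twelve nodes of one type in one cell always carry translates of the same piece, which cancels the factor $1/12$.

Now start from $E(C)$.

1. The $X$ nodes empty. By (7), a node of type $T_r$ receives a unit disc if its cell passes the $r$th test in (8). Otherwise it receives a piece of area less than $\pi/2$.
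2. The $T$ nodes empty. A disc at $T_r$ produces the field $\varphi$ at $U_r$, and hence a unit disc. A smaller piece produces a field below $1/2$, and hence nothing.
3. The $U$ nodes empty. At most one test succeeded in each cell, so the field at its $X$ nodes is $\varphi$ or 0. They receive unit discs exactly when the cell is alive in $\mathrm{Life}(C)$.

Therefore $\Phi^3(E(C))=E(\mathrm{Life}(C))$. The discs are disjoint, so $E$ is injective. It carries translations to translations and finite patterns to bounded ones. Hence the finite oscillators, guns, universal computers and self-replicators of Life [BCG, JG] transfer to this automaton. ∎
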